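\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lipnorm}[1]{\norm{#1}_{\textup{Lip}}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\charfun}{\mathbbm{1}}
\newcommand{\diff}{\, \mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ra}{\mathbf{a}}

\title[Strong Borel--Cantelli lemmas for critical recurrence]
{Strong Borel--Cantelli lemmas for critical recurrence in the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37E05, 37B20 (Primary); 37A50, 60F15 (Secondary)}
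\keywords{Strong Borel--Cantelli, recurrence, quadratic family, critical orbit,
almost sure invariance principle}

\begin{document}

\begin{abstract}
  Let $(f_a)$ be the real quadratic family and let $(r_k)$ decrease to $0$.
  We prove that, for almost every non-regular parameter $a$, the critical
  point satisfies $|f_a^k(0)| < r_k$ infinitely often if and only if
  $\sum r_k = \infty$. This gives the exact form of the recurrence theorem of
  Avila and Moreira. In the divergent case we show that
  \[
    \sum_{k=1}^n \charfun_{(-r_k,r_k)}(f_a^k(0))
    = \Phi_a(n) + O\bigl( (\Phi_a(n) \log\log \Phi_a(n))^{1/2} \bigr),
  \]
  where $\Phi_a(n) = \sum_{k=1}^n \mu_a((-r_k,r_k))$ and $\mu_a$ is the
  absolutely continuous invariant measure. The error term is sharp.

  We also treat non-monotone radii, prove a Poisson law for the closest
  returns, and prove an almost sure invariance principle for the critical
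  orbit on the whole set of non-regular parameters.
\end{abstract}

\maketitle

\section{Introduction}

By Poincar\'e's theorem, a typical orbit of a measure-preserving map $T$ of a
compact metric space comes back arbitrarily close to its starting point, and
Boshernitzan \cite{Boshernitzan} showed that it does so at a rate governed by
dimension. For chaotic systems one wants to count the returns, that is, to
prove that
\begin{equation}
  \label{eq:SBC}
  \sum_{k=1}^n \charfun_{B(x,r_k)}(T^k x) \sim \sum_{k=1}^n \mu(B(x,r_k))
\end{equation}
whenever the right-hand side diverges. A statement of this kind is called a
strong Borel--Cantelli lemma for recurrence. Versions of it were proved by
Persson \cite{Persson}, by Levesley, Li, Simmons and Velani \cite{LLSV}, and
by Persson and Rodriguez Sponheimer \cite{PRS}, who obtain an error term from
multiple mixing and a condition on short returns. See \cite{HLV} for a survey
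and \cite{ARS} for limit laws.

These results hold for almost every point of a fixed map, so they give no
information on any particular point. For a smooth unimodal map, however, the
recurrence that matters most is that of the critical point, since it controls
the hyperbolicity of the whole system. Consider the quadratic family
\[
  f_a \colon [-1,1] \to [-1,1], \qquad f_a(x) = a - 1 - a x^2,
  \qquad a \in [1,2],
\]
and put $\xi_n(a) = f_a^n(0)$. Let $\ncal$ be the set of \emph{non-regular}
parameters, those without a hyperbolic attracting cycle. This set has positive
Lebesgue measure \cite{Jakobson}, and for almost every $a \in \ncal$ the map
$f_a$ has a unique absolutely continuous invariant probability measure $\mu_a$
\cite{Lyubich}. The following theorem from \cite{AM1} settled a conjecture of
Sinai.

\begin{theorem}[Avila--Moreira]
  \label{thm:AM}
  For almost every $a \in \ncal$, the map $f_a$ is Collet--Eckmann, i.e.,
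  $|(f_a^n)'(\xi_1(a))|$ grows exponentially, and
  \[
    \limsup_{n \to \infty} \frac{-\log |\xi_n(a)|}{\log n} = 1.
  \]
\end{theorem}

Thus $|\xi_n(a)| < n^{-\gamma}$ has infinitely many solutions if $\gamma < 1$
and finitely many if $\gamma > 1$. This suggests a Borel--Cantelli dichotomy
decided by the series $\sum r_n$. The best result in this direction that we
know of is due to Bylund \cite{Bylund}. He proved that $|\xi_n(a)| < r_n$
infinitely often, for almost every $a \in \ncal$, if $(r_n)$ is
non-increasing, decays at most polynomially and satisfies
\[
  \sum_n \frac{r_n}{\log n}\, \theta^{(\log^* n)^3} = \infty .
\]
Here $\theta \in (0,1)$ is a constant and $\log^*$ is the iterated logarithm.
This includes $r_n = 1/n$ but not $r_n = 1/(n \log n)$, and it does not count
the returns.

There is a similar gap for Birkhoff sums. The critical orbit is
equidistributed with respect to $\mu_a$ for a set of parameters of positive
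measure by Benedicks and Carleson \cite{BC}, and for almost every
$a \in \ncal$ by Avila and Moreira \cite{AM2}. Following work of Schnellmann
\cite{Schnellmann} on piecewise expanding families, Aspenberg, Baladi and
Persson \cite{ABP} described the fluctuations by an almost sure invariance
principle. Their theorem holds on certain sets of positive measure,
constructed near mixing Misiurewicz parameters.

In this paper we close both gaps. In particular, we prove \eqref{eq:SBC} for
the critical point of almost every non-regular quadratic map. Our main
theorems concern general unimodal families and are stated in
Section~\ref{sec:results}. Here we give their consequences for the quadratic
family.

Write $B(r) = (-r,r)$. A Collet--Eckmann map is at most finitely
renormalisable. We let $p = p(a)$ be the period of its last renormalisation,
with $p = 1$ if there is none. Given radii $r_k \geq 0$, put
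\[
  R_a(n) = \sum_{k=1}^n \charfun_{B(r_k)}(\xi_k(a)), \qquad
  \Phi_a(n) = p \sum_{k \leq n,\ p \mid k} \mu_a(B(r_k)).
\]

\begin{proposition}
  \label{prop:sbc}
  Let $r_k \to 0$. The following holds for almost every $a \in \ncal$.
  \begin{enumerate}
    \item The limit $\rho(a) = \lim_{r \to 0} \mu_a(B(r))/(2r)$ exists and is
      positive and finite.
    \item If $\sum_{p \mid k} r_k < \infty$, then $R_a(n)$ is bounded.
      Otherwise, for all $\varepsilon > 0$,
      \[
        R_a(n) = \Phi_a(n)
        + O\bigl( \Phi_a(n)^{1/2} (\log \Phi_a(n))^{3/2+\varepsilon} \bigr).
      \]
    \item If $(r_k)$ is non-increasing and $\sum r_k = \infty$, then, for
      both choices of sign,
      \[
        \limsup_{n \to \infty}
        \frac{\pm (R_a(n) - \Phi_a(n))}{\sqrt{2 \Phi_a(n) \log\log \Phi_a(n)}}
        = 1.
      \]
  \end{enumerate}
\end{proposition}

In the next two propositions, $\lambda$ is any absolutely continuous
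probability measure on $\ncal$, for instance normalised Lebesgue measure.

\begin{proposition}
  \label{prop:poisson}
  For each $s > 0$, the distribution under $\lambda$ of
  \[
    \# \{ 1 \leq k \leq n : 2 \rho(a) n |\xi_k(a)| < s \}
  \]
  converges to the Poisson distribution with mean $s$. In particular,
  $2 \rho(a) n \min_{1 \leq k \leq n} |\xi_k(a)|$ has an exponential limit
  law.
\end{proposition}

By an \emph{observable} we mean a function
$\varphi(x) = \varphi_0(x) + \kappa \log |x|$, where $\varphi_0$ is H\"older
continuous and $\kappa \in \mathbb{R}$. We write
$\mu_a(\varphi) = \int \varphi \diff\mu_a$ and
\[
  \sigma_a^2 = \lim_{n \to \infty} \frac1n \int \Bigl( \sum_{k=0}^{n-1}
  \varphi \circ f_a^k - n \mu_a(\varphi) \Bigr)^2 \diff\mu_a .
\]

\begin{proposition}
  \label{prop:asip}
  Let $\varphi$ be an observable. On an extension of $(\ncal,\lambda)$ there
  is a standard Brownian motion $W$ such that, almost surely and for all
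  $\varepsilon > 0$,
  \[
    \sum_{k=1}^n \varphi(\xi_k(a))
    = n \mu_a(\varphi) + \sigma_a W(n) + O(n^{1/3+\varepsilon}).
  \]
\end{proposition}

\begin{remark}
  Some comments are in order.
  \begin{enumerate}
    \item For non-increasing radii we have
      $\Phi_a(n) = \sum_{k \leq n} \mu_a(B(r_k)) + O(1)$. Hence there are
      infinitely many returns if and only if $\sum r_k = \infty$, and then
      $R_a(n) \sim 2\rho(a) \sum_{k \leq n} r_k$.
    \item For general radii the restriction to $p \mid k$ is necessary, since
      the critical orbit stays away from $0$ at all other times.
    \item The error term in part (2) of Proposition~\ref{prop:sbc} is the one
      in \cite{PRS}. No hypothesis on short returns is needed here. The
      required estimate follows from the fact that the centre of the target
      is critical (Section~\ref{sec:measure}).
    \item Proposition~\ref{prop:asip} extends the result of \cite{ABP} to
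      almost all of $\ncal$ and lowers the error exponent from $2/5$ to
      $1/3$. It implies the central limit theorem and the law of the iterated
      logarithm.
  \end{enumerate}
\end{remark}

All three propositions come from one coupling, Theorem~\ref{thm:general}.
It replaces long stretches of the critical orbit by orbits of random points
whose conditional distribution is exactly stationary. The usual difficulty in
parameter space is that the good parameters form a Cantor set, so that one has
to estimate how much of a rare event falls into its gaps. We avoid this by
never conditioning on the Cantor set. If a short parameter interval contains a
single good parameter, then the map at that parameter predicts the next
stretch of the critical orbit on the whole interval, bad parameters included.
This produces martingales for Lebesgue measure on $[1,2]$, and we restrict to
good parameters only after applying a limit theorem. The distortion estimate
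that we use goes back to Tsujii \cite{Tsujii} (see also \cite{GaoShen}). The
use of long and short blocks is as in \cite{PS, Schnellmann, ABP}.

As an application, both parts of Theorem~\ref{thm:AM} can be sharpened.
Taking $r_n = n^{-1} (\log n)^{-\gamma}$ and $\varphi(x) = \log|x|$, we get
for almost every $a \in \ncal$ that
\begin{gather*}
  \limsup_{n \to \infty} \frac{-\log|\xi_n(a)| - \log n}{\log\log n} = 1, \\
  \log |(f_a^n)'(\xi_1(a))|
  = n \int \log|f_a'| \diff\mu_a + O\bigl(\sqrt{n \log\log n}\bigr).
\end{gather*}

\subsection{Paper structure}

Section~\ref{sec:results} contains the assumptions, the two main theorems and
the lemmas on which they rest. The theorems are proved in
Section~\ref{sec:mainproofs} and the dynamical lemmas in
Section~\ref{sec:lemmas}. In Section~\ref{sec:applications} we check the
assumptions for the quadratic family and so obtain
Propositions~\ref{prop:sbc}--\ref{prop:asip}.

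\section{Results}
\label{sec:results}

\subsection{Setting and notation}
\label{sec:setting}

Let $X = [-1,1]$ and let $(a,x) \mapsto f_a(x)$ be a $C^3$ map from
$[1,2] \times X$ to $X$. We assume that each $f_a$ has negative Schwarzian
derivative, that $f_a(\pm 1) = -1$, that $0$ is the only critical point and
that $f_a''(0) \neq 0$. Then
\begin{equation}
  \label{eq:u}
  f_a'(x) = x\, u(a,x),
\end{equation}
where $u$ is $C^1$ and has no zeros. Let $\Lambda \geq 2$ bound the first
partial derivatives of $f$. By induction,
\begin{equation}
  \label{eq:crude}
  |f_a^n(x) - f_b^n(x)| \leq \Lambda^{n+1} |a-b|.
\end{equation}
We put $\xi_n(a) = f_a^n(0)$ and $D_n(a) = (f_a^{n-1})'(\xi_1(a))$. With
$v = \partial_a f$, the chain rule gives
\begin{equation}
  \label{eq:chain}
  \xi_n'(a) = D_n(a) \sum_{k=1}^n \frac{v(a,\xi_{k-1}(a))}{D_k(a)}.
\end{equation}
We denote Lebesgue measure by $m$ and the total variation norm of a signed
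measure by $\norm{\cdot}$. Throughout,
\[
  \delta_n = e^{-(\log n)^2}.
\]

We fix a non-empty Borel set $\Omega \subset [1,2)$, an integer $p \geq 1$, a
closed interval $I \subset X$ and constants $C_0, N \geq 1$ and $\tau > 0$.
The following assumptions are to hold for every $a \in \Omega$. We write
$g_a = f_a^p$.

\begin{assumption}[Expansion and polynomial recurrence]
  \label{ass:CE}
  For all $n \geq 1$,
  \[
    |D_n(a)| \geq C_0^{-1} e^{\tau n} \qquad \text{and} \qquad
    |\xi_n(a)| \geq C_0^{-1} n^{-N}.
  \]
\end{assumption}

\begin{assumption}[Transversality]
  \label{ass:trans}
  For all $n \geq C_0$, we have $|\xi_n'(a)| \geq C_0^{-1} |D_n(a)|$.
\end{assumption}

\begin{assumption}[Convergence to equilibrium]
  \label{ass:mix}
  The interval $I$ contains the $C_0^{-1}$-neighbourhood of $\xi_{pn}(a)$ for
  all $n \geq 0$, and $f_a^i(I) \cap B(C_0^{-1}) = \emptyset$ for $0 < i < p$.
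  There is a probability measure $\nu_a$ on $I$, with
  $\nu_a(B(r)) \geq C_0^{-1} r$ for $r \leq 1$, such that
  \begin{equation}
    \label{eq:mix}
    \norm{(g_a^n)_* (m|_J) - m(J) \nu_a} \leq C_0 e^{-\tau n}
  \end{equation}
  for all intervals $J \subset I$ and all $n \geq 0$.
\end{assumption}

By \eqref{eq:mix}, $\nu_a$ is absolutely continuous and $g_a$-invariant. Hence
$\mu_a = p^{-1} \sum_{i=0}^{p-1} (f_a^i)_* \nu_a$ is absolutely continuous and
$f_a$-invariant, and $\nu_a(B(r)) = p \mu_a(B(r))$ for $r \leq C_0^{-1}$.

The letters $C$ and $c$ stand for positive constants that may change from line
to line. They never depend on $a \in \Omega$.

\begin{remark}
  Each assumption is a condition on one parameter at a time. Nothing is
  assumed about the shape of $\Omega$ or about nearby parameters outside
  $\Omega$. In particular, the assumptions pass to subsets of $\Omega$.
\end{remark}

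\subsection{Main results}

A sequence of blocks of integers $K_j = [t_j, t_j + L_j)$ is called
\emph{admissible} if $t_j$ and $L_j$ are positive multiples of $p$,
$L_j = o(t_j)$, and
\[
  t_{j+1} - (t_j + L_j) \geq (\log t_{j+1})^4 .
\]

\begin{theorem}[General Theorem]
  \label{thm:general}
  Suppose that Assumptions~\ref{ass:CE}--\ref{ass:mix} hold and let $(K_j)$ be
  admissible. There is a probability space with a filtration $(\gcal_j)$, a
  random variable $\ra$ uniformly distributed in $[1,2)$, and random variables
  $a_j \in \Omega$ and $x_j \in I$, with the following properties.
  \begin{enumerate}
    \item The variable $a_j$ is $\gcal_{j-1}$-measurable and takes finitely
      many values. The variable $x_j$ is $\gcal_j$-measurable, and its
      conditional distribution given $\gcal_{j-1}$ is $\nu_{a_j}$.
    \item Put $z_k = f_{a_j}^{k-t_j}(x_j)$ for $k \in K_j$. Almost surely on
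      $\{\ra \in \Omega\}$, for all large $j$ and all $k \in K_j$,
      \begin{equation}
        \label{eq:shadow}
        |a_j - \ra| \leq e^{-c t_j} \qquad \text{and} \qquad
        |\xi_k(\ra) - z_k| \leq C \delta_k .
      \end{equation}
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{thm:dynamical}
  Suppose that Assumptions~\ref{ass:CE}--\ref{ass:mix} hold. Then the
  conclusions of Propositions~\ref{prop:sbc}, \ref{prop:poisson} and
  \ref{prop:asip} hold for the family $(f_a)$, with $\Omega$ in place of
  $\ncal$.
\end{theorem}

\subsection{Lemmas}

We first recall some probabilistic tools. The following is
\cite[Lemma~1.5]{Harman}, applied to the non-negative functions
$Z_k + \phi_k$.

\begin{lemma}[G\'al--Koksma]
  \label{lem:GK}
  Let $(\phi_k)$ be a bounded non-negative sequence and let
  $\Phi(n) = 2 + \sum_{k \leq n} \phi_k$. Suppose that the random variables
  $Z_k \geq -\phi_k$ satisfy
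  $\E (\sum_{k=l}^n Z_k)^2 \leq C \sum_{k=l}^n \phi_k$ for all $l \leq n$.
  Then, almost surely and for all $\varepsilon > 0$,
  \[
    \sum_{k=1}^n Z_k
    = O\bigl( \Phi(n)^{1/2} (\log \Phi(n))^{3/2+\varepsilon} \bigr).
  \]
\end{lemma}

\begin{lemma}
  \label{lem:mart}
  Let $M_j = Y_1 + \dots + Y_j$ be a martingale with mean zero for a
  filtration $(\gcal_j)$, and let
  $V_j = \sum_{i \leq j} \E(Y_i^2 \mid \gcal_{i-1})$.
  \begin{enumerate}
    \item \textup{(Stout \cite{Stout})} If $V_j \to \infty$ and
      $|Y_j| \leq C (1+V_j)^{1/4}$ almost surely, then
      $\limsup_j \pm M_j / \sqrt{2 V_j \log\log V_j} = 1$ almost surely.
    \item \textup{(Freedman \cite{Freedman})} If $V_j \leq V$ and
      $|Y_i| \leq A$ for $i \leq j$, then
      \[
        \prob\bigl( \max_{i \leq j} |M_i| \geq t \bigr)
        \leq 2 \exp\bigl( -t^2 / (2V + 2At) \bigr).
      \]
    \item \textup{(Skorokhod embedding \cite[Theorem~A.1]{HH})} On an
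      extension of the space there are a Brownian motion $W$ and variables
      $T_j \geq 0$, adapted to a filtration $(\mathcal{H}_j)$, such that
      $M_j = W(T_1 + \dots + T_j)$,
      $\E(T_j \mid \mathcal{H}_{j-1}) = \E(Y_j^2 \mid Y_1,\dots,Y_{j-1})$ and
      $\E T_j^2 \leq C \E Y_j^4$.
  \end{enumerate}
\end{lemma}

The remaining three lemmas hold under Assumptions~\ref{ass:CE}--\ref{ass:mix}
and are proved in Section~\ref{sec:lemmas}. The first concerns parameter
space.

\begin{lemma}
  \label{lem:partition}
  There are finite partitions $\pcal_n$ of $[1,2)$ into intervals, each
  refining the previous one, such that the following holds for all large $n$.
  If $\omega \in \pcal_n$ meets $\Omega$, then
  \begin{gather}
    \label{eq:small}
    m(\omega) \leq e^{-\tau n}, \qquad
    m(\xi_k(\omega)) \leq C \delta_n \quad (1 \leq k \leq n), \\
    \label{eq:large}
    m(\xi_n(\omega)) \geq e^{-C (\log n)^2}, \qquad
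    \Bigl| \frac{\xi_n'(b)}{\xi_n'(b')} - 1 \Bigr| \leq C \delta_n
    \quad (b,b' \in \omega).
  \end{gather}
\end{lemma}

The other two concern the invariant measures.

\begin{lemma}
  \label{lem:measure}
  There is a continuous function $\rho \colon \Omega \to [c,C]$ such that for
  all $a,b \in \Omega$, all intervals $J$, all $l \geq 1$ and all
  $r,s \in [0,1]$,
  \begin{gather}
    \label{eq:doc}
    \norm{(g_a^l)_*(\nu_a|_J) - \nu_a(J) \nu_a} \leq C e^{-cl}, \\
    \label{eq:holder}
    \nu_a(J) \leq C m(J)^c, \qquad |\nu_a(J) - \nu_b(J)| \leq C |a-b|^c, \\
    \label{eq:density}
    |\nu_a(B(r)) - 2 p \rho(a) r| \leq C r^{3/2}, \\
    \label{eq:cov}
    \bigl| \nu_a(B(r) \cap g_a^{-l} B(s)) - \nu_a(B(r)) \nu_a(B(s)) \bigr|
    \leq C (r+s)^{5/4} e^{-cl}.
  \end{gather}
\end{lemma}

\begin{lemma}
  \label{lem:moments}
  Let $\varphi$ be an observable. Then $\mu_a(\varphi)$ and $\sigma_a^2$ exist
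  and are H\"older continuous on $\Omega$. If $p \mid L$ and
  $Y = \sum_{i=0}^{L-1} \varphi \circ f_a^i - L \mu_a(\varphi)$, then
  \[
    \int Y \diff\nu_a = 0, \qquad
    \Bigl| \int Y^2 \diff\nu_a - \sigma_a^2 L \Bigr| \leq C, \qquad
    \int Y^4 \diff\nu_a \leq C L^2 .
  \]
\end{lemma}

\section{Proof of Main Theorems}
\label{sec:mainproofs}

\subsection{Proof of the general theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Put $n_j = t_j - p \lceil (\log t_j)^3 \rceil$. On finitely many blocks we
  can take $a_j$ constant and $x_j$ independent of everything else. We may
  therefore assume that all $n_j$ are large and that
  $t_j + L_j \leq n_{j+1}$.

  Let $\ra$ be uniform in $[1,2)$ and let $\zeta_j, \zeta_j'$ be uniform in
  $(0,1)$, all independent. Let $\omega_j$ be the element of $\pcal_{n_j}$
  that contains $\ra$. Let $\gcal_j$ be generated by $\omega_{j+1}$ and by
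  $\zeta_i, \zeta_i'$ for $i \leq j$. This is a filtration because the
  partitions are nested.

  Choose $a_j \in \Omega$ as a function of $\omega_j$, with
  $a_j \in \omega_j$ whenever $\omega_j$ meets $\Omega$. Define
  \[
    b_j = \inf \omega_{j+1} + \zeta_j\, m(\omega_{j+1}), \qquad
    y_j = f_{a_j}^{t_j - n_j} (\xi_{n_j}(b_j)).
  \]
  Given $\gcal_{j-1}$, the parameter $\ra$ is uniform in $\omega_j$. The same
  is true of $b_j$, which is obtained by resampling $\ra$ inside
  $\omega_{j+1}$. Let $\pi_j$ be the conditional distribution of $y_j$ given
  $\gcal_{j-1}$. It depends only on $\omega_j$. Using a maximal coupling of
  $\pi_j$ and $\nu_{a_j}$, we define $x_j$ as a function of
  $(\omega_j, y_j, \zeta_j')$ so that its conditional distribution is
  $\nu_{a_j}$ and
  \[
    \prob(x_j \neq y_j \mid \gcal_{j-1}) \leq \norm{\pi_j - \nu_{a_j}}.
  \]
  Then (1) holds.

  Suppose that $\omega_j$ meets $\Omega$ and let $J = \xi_{n_j}(\omega_j)$.
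  Since $p \mid n_j$, Assumption~\ref{ass:mix} and \eqref{eq:small} give
  $J \subset I$. By \eqref{eq:large}, the conditional distribution of
  $\xi_{n_j}(b_j)$ is within $C \delta_{n_j}$ of $m|_J / m(J)$ in total
  variation. Applying \eqref{eq:mix} at the parameter $a_j$, we obtain
  \[
    \norm{\pi_j - \nu_{a_j}}
    \leq C \delta_{n_j} + C_0 e^{-\tau (\log t_j)^3 + C (\log n_j)^2}
    \leq C \delta_{n_j}.
  \]
  This is summable. Hence, almost surely on $\{\ra \in \Omega\}$, we have
  $x_j = y_j$ for all large $j$.

  Suppose now that $\ra \in \Omega$ and $x_j = y_j$. Then both $\omega_j$ and
  $\omega_{j+1}$ meet $\Omega$, and
  $|a_j - \ra| \leq m(\omega_j) \leq e^{-\tau n_j}$. Let $k \in K_j$. Since
  $\ra, b_j \in \omega_{j+1}$ and $k \leq n_{j+1}$, \eqref{eq:small} gives
  $|\xi_k(\ra) - \xi_k(b_j)| \leq C \delta_k$. The points $\xi_k(b_j)$ and
  $z_k$ are the images of $\xi_{n_j}(b_j)$ under $f_{b_j}^{k-n_j}$ and
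  $f_{a_j}^{k-n_j}$. As $k - n_j = o(t_j)$, \eqref{eq:crude} yields
  \[
    |\xi_k(b_j) - z_k| \leq \Lambda^{k-n_j+1} e^{-\tau n_j} \leq \delta_k
  \]
  for large $j$. This proves (2).
\end{proof}

\subsection{Proof of the dynamical theorem}

Given $\beta \in (1,2)$, we split each interval
$[p \lfloor j^\beta \rfloor, p \lfloor (j+1)^\beta \rfloor)$, for large $j$,
into a \emph{long block} followed by a \emph{short block} of length
$p \lceil (\log j)^5 \rceil$. The long blocks form an admissible sequence and
so do the short blocks. Together they contain all large integers.

We apply Theorem~\ref{thm:general} to each of the two sequences separately,
with the same notation. The two couplings are different. This is harmless,
because the contribution of either sequence to a sum along the critical orbit
is a function of $\ra$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:dynamical}]
  Part (1) of Proposition~\ref{prop:sbc} is contained in
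  Lemma~\ref{lem:measure}. We prove the other statements in four steps.

  \smallskip
  \emph{Step 1: the strong Borel--Cantelli lemma.}
  Fix any $\beta$ and one of the two sequences of blocks. Let
  $\Psi(n) = \sum_{k \leq n,\, p \mid k} r_k$. Put
  $r_k^\pm = \max\{ r_k \pm \delta_k^{1/2}, 0 \}$ if $p \mid k$, and
  $r_k^\pm = 0$ otherwise. After discarding finitely many blocks, we have
  $r_k^\pm \leq 1$ on all blocks. Almost surely on $\{\ra \in \Omega\}$,
  \begin{equation}
    \label{eq:sandwich}
    \charfun_{B(r_k^-)}(z_k) \leq \charfun_{B(r_k)}(\xi_k(\ra))
    \leq \charfun_{B(r_k^+)}(z_k)
  \end{equation}
  for all large $k$ in the blocks. For $p \mid k$ this follows from
  \eqref{eq:shadow}, and for $p \nmid k$ all three terms vanish by
  Assumption~\ref{ass:mix}.

  Fix a sign. For $k \in K_j$ put $e_k = \nu_{a_j}(B(r_k^\pm))$ and
  $Z_k = \charfun_{B(r_k^\pm)}(z_k) - e_k$. Put $Z_k = 0$ outside the blocks.
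  By \eqref{eq:holder} and \eqref{eq:shadow}, almost surely on
  $\{\ra \in \Omega\}$,
  \begin{equation}
    \label{eq:means}
    \sum_j \sum_{k \in K_j,\ p \mid k} |e_k - p \mu_\ra(B(r_k))| < \infty .
  \end{equation}
  If $K \subset K_j$, then $\sum_{k \in K} Z_k$ is $\gcal_j$-measurable and
  has conditional mean zero given $\gcal_{j-1}$. Moreover,
  $c r_k^\pm \leq e_k \leq C r_k^\pm$, and \eqref{eq:cov} gives
  \begin{equation}
    \label{eq:condvar}
    \E \Bigl( \Bigl( \sum_{k \in K} Z_k \Bigr)^2 \Bigm| \gcal_{j-1} \Bigr)
    = \sum_{k \in K} \Bigl( e_k + O\bigl( (r_k^\pm)^{5/4} \bigr) \Bigr).
  \end{equation}
  Sums over different blocks are orthogonal. Hence Lemma~\ref{lem:GK} applies
  with $\phi_k = C r_k^+$, and $\sum_{k \leq n} \phi_k \leq C \Psi(n) + C$.
  We use this for both signs, combine it with \eqref{eq:sandwich} and
  \eqref{eq:means}, and add the contributions of the long and the short
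  blocks. The result is that
  \[
    R_a(n) - \Phi_a(n) = O\bigl( (2+\Psi(n))^{1/2}
    (\log (2+\Psi(n)))^{3/2+\varepsilon} \bigr)
  \]
  for almost every $a \in \Omega$. By \eqref{eq:density}, $\Phi_a$ is bounded
  if $\Psi$ is, and $\Phi_a(n) \sim 2 p \rho(a) \Psi(n)$ otherwise. This
  proves part (2) of Proposition~\ref{prop:sbc}.

  \smallskip
  \emph{Step 2: the law of the iterated logarithm.}
  Let $(r_k)$ be non-increasing with divergent sum, and take $\beta = 1.01$,
  so that $L_j \leq C t_j^{1/100}$. We keep the notation of Step~1 and put
  $Q_j = \sum_{k \in K_j} \charfun_{B(r_k^\pm)}(z_k)$. If all radii used in
  $K_j$ are at most $r$, then \eqref{eq:density} and \eqref{eq:cov} give
  \begin{equation}
    \label{eq:double}
    \E( Q_j (Q_j - 1) \mid \gcal_{j-1} ) \leq C (L_j^2 r^2 + L_j r^{5/4}).
  \end{equation}

  For those $j$ with $r_{t_j} \leq t_j^{-9/10}$, the right-hand side is at
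  most $C L_j t_j^{-9/8}$, which is summable. For these $j$ we replace $Q_j$
  by $\min\{Q_j,1\}$. Almost surely this alters only finitely many $Q_j$, and
  it changes the conditional means and variances by summable amounts. For all
  other $j$, monotonicity gives $\Psi(t_j) \geq c t_j^{1/10}$, and
  $Q_j \leq L_j$. In both cases we now have
  \[
    Q_j \leq C \Psi(t_j)^{1/10}.
  \]
  The same bound holds for $\sum_{k \in K_j} r_k$, so an incomplete block is
  negligible.

  Consider the martingale with differences
  $Y_j = Q_j - \E(Q_j \mid \gcal_{j-1})$. By monotonicity, the short blocks
  contribute $o(\Psi(n))$ to $\Psi(n)$. For the long blocks,
  \eqref{eq:condvar} therefore shows that $V_j$ is comparable to $\Psi(t_j)$
  on the whole probability space when $j$ is large. By \eqref{eq:means},
  $V_j \sim \Phi_\ra(t_j)$ on $\{\ra \in \Omega\}$. Thus
  Lemma~\ref{lem:mart}(1) applies. Since it applies to both $r_k^+$ and
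  $r_k^-$, \eqref{eq:sandwich} and \eqref{eq:means} show that the long blocks'
  contribution to $R_a(n) - \Phi_a(n)$ satisfies the claimed law.

  For the short blocks, $V_j = o(\Psi(t_j))$ uniformly. By
  Lemma~\ref{lem:mart}(2), for each $\varepsilon > 0$ and all large $i$,
  \[
    \prob \Bigl( \max_{j \,:\, \Psi(t_j) \leq 2^i} |M_j|
    \geq \varepsilon \sqrt{2^i \log i} \Bigr) \leq 2 i^{-2}.
  \]
  So the short blocks contribute $o(\sqrt{\Psi(n) \log\log \Psi(n)})$ almost
  surely. This proves part (3) of Proposition~\ref{prop:sbc}.

  \smallskip
  \emph{Step 3: the Poisson law.}
  Take $\beta = 3/2$ and let $w = \frac{\mathrm{d}\lambda}{\mathrm{d}m}(\ra)$.
  Let $A_n(a)$ be the number of returns in Proposition~\ref{prop:poisson}. By
  Assumption~\ref{ass:CE}, when $n$ is large, only times in
  $F_n = [n^{1/(2N)}, n]$ can contribute to it. For $s' > 0$ put
  \[
    Q_{j,n} = \# \{ k \in K_j : p \mid k,\ 2 \rho(a_j) n |z_k| < s' \}.
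  \]
  By \eqref{eq:density} and \eqref{eq:double}, uniformly for $t_j \leq n$ as
  $n \to \infty$, the conditional mean of $Q_{j,n}$ is $(s' + o(1)) L_j / n$
  and that of $Q_{j,n}(Q_{j,n}-1)$ is $o(L_j/n)$. Hence, for
  $\theta \in (0,1)$,
  \[
    \E( \theta^{Q_{j,n}} \mid \gcal_{j-1} )
    = 1 + \bigl( (\theta-1) s' + o(1) \bigr) L_j / n .
  \]

  Let $\tilde A_n(s')$ be the sum of $Q_{j,n}$ over the long blocks contained
  in $F_n$. These blocks have total length $n - o(n)$ and their first index
  tends to infinity. By successive conditioning,
  \[
    \E\bigl( w' \theta^{\tilde A_n(s')} \bigr) \to e^{(\theta-1)s'}\, \E w'
  \]
  for every integrable $w'$ that is measurable with respect to some $\gcal_i$.
  Approximating $\E(w \mid \bigvee_i \gcal_i)$ in $L^1$, we get the same for
  $w' = w$. So, under $w \diff\prob$, the variable $\tilde A_n(s')$ converges
  in distribution to a Poisson variable with mean $s'$.

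  The other blocks that meet $F_n$ have total length $o(n)$. By the formula
  for the conditional mean, their $Q_{j,n}$ all vanish with probability
  tending to $1$. Finally, $\delta_k = o(1/n)$ uniformly for $k \in F_n$, and
  $\rho(a_j) \to \rho(\ra)$ on $\{\ra \in \Omega\}$. If $s' < s < s''$, it
  follows from \eqref{eq:shadow} that
  $\tilde A_n(s') \leq A_n(\ra) \leq \tilde A_n(s'')$ with
  $w \diff\prob$-probability tending to $1$. Letting $s', s'' \to s$ gives
  the conclusion of Proposition~\ref{prop:poisson}.

  \smallskip
  \emph{Step 4: the invariance principle.}
  It is enough to treat each element of a countable partition of $\Omega$,
  with $\lambda$ conditioned on that element, and to take the mixture of the
  resulting spaces. We may therefore assume that either $\sigma_a = 0$ on
  $\Omega$ or $\sigma_a \geq c$ on $\Omega$.

  Take $\beta = 3/2$. The time $n$ then lies in a block whose index $j$ is of
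  order $n^{2/3}$, and $L_j \leq C j^{1/2}$. Since
  $\varphi(\xi_k(a)) = O(\log k)$, an incomplete block contributes
  $O(n^{1/3} \log n)$. Put
  \[
    Y_j = \sum_{k \in K_j} \bigl( \varphi(z_k) - \mu_{a_j}(\varphi) \bigr).
  \]
  These are martingale differences by Lemma~\ref{lem:moments}. Almost surely
  on $\{\ra \in \Omega\}$, they differ by summable amounts from
  $\sum_{k \in K_j} (\varphi(\xi_k(\ra)) - \mu_\ra(\varphi))$. This follows
  from \eqref{eq:shadow}, the H\"older continuity of $\mu_a(\varphi)$, and,
  for the logarithmic part, the bound $|\xi_k(\ra)| \geq C_0^{-1} k^{-N}$.

  For the short blocks we have $\E Y_j^2 \leq C (\log j)^5$. The martingale
  convergence theorem and Kronecker's lemma give
  $\sum_{i \leq j} Y_i = O(j^{1/2+\varepsilon}) = O(n^{1/3+\varepsilon})$. If
  $\sigma_a = 0$ on $\Omega$, the same argument applies to the long blocks and
  we are done.

  Otherwise, apply Lemma~\ref{lem:mart}(3) to the differences
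  $Y_j / \sigma_{a_j}$ of the long blocks. By Lemma~\ref{lem:moments},
  $\E(T_j \mid \mathcal{H}_{j-1}) = L_j + O(1)$ and $\E T_j^2 \leq C j$. Using
  Kronecker's lemma again, almost surely
  \[
    \sum_{i \leq j} T_i = \sum_{i \leq j} L_i + O(j^{1+\varepsilon})
    = n + O(n^{2/3+\varepsilon}).
  \]
  The standard bound on Brownian increments now gives
  $\sum_{i \leq j} Y_i / \sigma_{a_i} = W(n) + O(n^{1/3+\varepsilon})$. On
  $\{\ra \in \Omega\}$ we have $\sigma_{a_i} \to \sigma_\ra$ exponentially
  fast, so that
  \[
    \sum_{i \leq j} Y_i = \sigma_\ra W(n) + O(n^{1/3+\varepsilon}).
  \]

  It remains to pass from $\prob$ to $w \diff\prob$, with $w$ as in Step~3.
  (That invariance principles survive such a change of measure is known, see
  \cite{Korepanov}.) Under $w \diff\prob$, the law of the sequence
  $(W(n+1) - W(n))_n$ is absolutely continuous with respect to that of an
  independent standard Gaussian sequence. By Kolmogorov's zero--one law, the
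  two laws agree on the tail $\sigma$-algebra. By Goldstein's theorem
  \cite{Goldstein}, two real sequences whose laws agree on the tail
  $\sigma$-algebra can be coupled so that they eventually coincide. Hence, on
  an extension, $W(n)$ is within $O(1)$ of a Brownian motion for
  $w \diff\prob$. This gives the conclusion of Proposition~\ref{prop:asip}.
\end{proof}

\section{Proof of Lemmas~\ref{lem:partition}--\ref{lem:moments}}
\label{sec:lemmas}

We shall use the following consequence of \eqref{eq:mix}. If $g_a^l$ is
injective on an interval $J \subset I$, then
\begin{equation}
  \label{eq:injective}
  m(J) \leq 2 C_0 e^{-\tau l}.
\end{equation}
Indeed, the images of Lebesgue measure on the two halves of $J$ are mutually
singular, and each is within $C_0 e^{-\tau l}$ of $\frac12 m(J) \nu_a$.

\subsection{The parameter partitions}

For $a \in \Omega$ put
\[
  S_n(a) = \sum_{k=1}^n \frac{|D_k(a)|}{|\xi_k(a)|}.
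\]

\begin{lemma}
  \label{lem:distortion}
  There is $\eta_0 > 0$ with the following property. Let $a \in \Omega$,
  $\eta \leq \eta_0$, and let $b \in [1,2]$ satisfy
  $|b-a| \leq \eta / S_n(a)$. Then, for $1 \leq k \leq n$,
  \begin{equation}
    \label{eq:follow}
    |\xi_k(b) - \xi_k(a)| \leq C |D_k(a)|\, |b-a|,
  \end{equation}
  and the ratios $\xi_k(b)/\xi_k(a)$ and $D_k(b)/D_k(a)$ are $1 + O(\eta)$. If
  $n \geq C_0$, then also $\xi_n'(b)/\xi_n'(a) = 1 + O(\eta)$.
\end{lemma}

\begin{proof}
  We prove \eqref{eq:follow} by induction on $k$, for all such $b$ at once,
  with the constant
  $C_1 = 4 \norm{v}_\infty C_0 \sum_{i \geq 1} e^{-\tau i}$. Suppose that it
  holds for all indices less than $k$. Since $n \leq C S_n(a)$,
  \[
    \sum_{1 \leq i < k} \Bigl( |b-a|
    + \frac{|\xi_i(b) - \xi_i(a)|}{|\xi_i(a)|} \Bigr) \leq C \eta .
  \]
  By \eqref{eq:u}, it follows that $D_i(b)/D_i(a) = 1 + O(\eta)$ for
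  $i \leq k$. If $\eta_0$ is small, these ratios lie in $[1/2,2]$. Then
  \eqref{eq:chain} gives $|\xi_k'(b)| \leq C_1 |D_k(a)|$, and integration
  completes the induction.

  By \eqref{eq:follow}, $\xi_k(b)/\xi_k(a) = 1 + O(\eta)$. Consequently the
  sum in \eqref{eq:chain} changes by
  $O(\eta \sum_k |D_k(a)|^{-1}) = O(\eta)$ when $a$ is replaced by $b$. By
  Assumption~\ref{ass:trans} its modulus at $a$ is at least $C_0^{-1}$, which
  gives the last claim.
\end{proof}

\begin{lemma}
  \label{lem:growth}
  For $a \in \Omega$ and $n \geq 2$ we have
  $|D_n(a)| \geq e^{-C (\log n)^2} S_n(a)$.
\end{lemma}

\begin{proof}
  We drop $a$ from the notation and first show that
  \begin{equation}
    \label{eq:back}
    |D_k| \leq C e^{-c(n-k)} S_n \qquad (1 \leq k \leq n).
  \end{equation}
  Let $p \mid k$, and let $J$ be the interval with centre $\xi_k$ and radius
  $\eta_1 |D_k| / S_n \leq \eta_1$, where $\eta_1$ is a small constant. Then
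  $J \subset I$. We claim that for $x \in J$ and $k \leq i \leq n$,
  \[
    \frac12 \leq \frac{(f^{i-k})'(x)}{D_i/D_k} \leq 2, \qquad
    |f^{i-k}(x) - \xi_i| \leq \frac{2 \eta_1 |D_i|}{S_n}.
  \]
  If the second estimate holds for all indices below $i$, then
  $\sum_{k \leq l < i} |f^{l-k}(x) - \xi_l| / |\xi_l| \leq 2\eta_1$. By
  \eqref{eq:u} the first estimate then holds for $i$, and the second follows
  by integration. This proves the claim. Hence $f^{n-k}$ is injective on $J$,
  and \eqref{eq:injective} gives \eqref{eq:back}. For other $k \geq p$ we use
  $|D_k| \leq \Lambda^p |D_{p \lfloor k/p \rfloor}|$, and for $k < p$ we use
  $S_n \geq C_0^{-1} e^{\tau n}$.

  Now let $k$ index the largest term of $S_n$. By Assumption~\ref{ass:CE},
  $|D_k| \geq c n^{-N-1} S_n$, so \eqref{eq:back} forces
  $n - k \leq C \log n$. Since $|D_n| \geq |D_k| (c n^{-N})^{n-k}$, the lemma
  follows.
\end{proof}

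\begin{proof}[Proof of Lemma~\ref{lem:partition}]
  Let $\pcal_n$ consist of the maximal half-open dyadic intervals
  $\omega \subset [1,2)$ such that
  \[
    m(\omega) S_n(a) \leq \delta_n \quad \text{for all }
    a \in \omega \cap \Omega .
  \]
  As $S_n$ is bounded on $\Omega$, this is a finite partition. As $S_n$
  increases and $\delta_n$ decreases, $\pcal_{n+1}$ refines $\pcal_n$.

  Let $n$ be large, $\omega \in \pcal_n$ and $a \in \omega \cap \Omega$.
  Assumption~\ref{ass:CE} and Lemma~\ref{lem:distortion} give \eqref{eq:small}
  and the second estimate in \eqref{eq:large}. By maximality, the dyadic
  parent of $\omega$ contains some $b \in \Omega$ with
  $2 m(\omega) S_n(b) > \delta_n$. Since $|b-a| \leq 2\delta_n / S_n(a)$,
  Lemma~\ref{lem:distortion} gives $S_n(b) \leq 2 S_n(a)$. Hence
  $m(\omega) \geq \delta_n / (4 S_n(a))$. By Assumption~\ref{ass:trans} and
  Lemma~\ref{lem:growth},
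  \[
    m(\xi_n(\omega)) \geq c |D_n(a)|\, m(\omega) \geq e^{-C (\log n)^2}.
    \qedhere
  \]
\end{proof}

\subsection{The invariant measures}
\label{sec:measure}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
  Write $g = g_a$, $\nu = \nu_a$ and $m_I = m|_I / m(I)$.

  \emph{Proof of \eqref{eq:doc}.} By \eqref{eq:mix}, the measure $\nu|_J$ is
  within $C e^{-\tau i}$ of $g^i_*(m_I|_{g^{-i}J})$. The set
  $I \cap g^{-i} J$ is a disjoint union of at most $2^{pi}$ intervals.
  Applying \eqref{eq:mix} to each of them, we bound the left-hand side of
  \eqref{eq:doc} by $C e^{-\tau i} + C 2^{pi} e^{-\tau l}$. Now let $i$ be a
  small multiple of $l$.

  \emph{Proof of \eqref{eq:holder}.} By \eqref{eq:u},
  $m(f_a^{-1} E) \leq C m(E)^{1/2}$ for Borel sets $E$. Together with
  \eqref{eq:mix} for one fixed large $n$, this gives $c_1 > 0$ such that
  intervals of length at most $c_1$ have $\nu$-measure at most $1/2$. If
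  $\Lambda^{pl} m(J) \leq c_1$, then $g^l_*(\nu|_J)$ is carried by such an
  interval, and \eqref{eq:doc} gives $\nu(J)/2 \leq C e^{-cl}$. The largest
  such $l$ yields the first estimate, which is trivial if there is no such
  $l$.

  Next, let $\psi$ be an $\eta^{-1}$-Lipschitz function between $\charfun_J$
  and the indicator of the $\eta$-neighbourhood of $J$. We compare
  $\nu_a(\psi)$ and $\nu_b(\psi)$ with $\int \psi \circ g_a^n \diff m_I$ and
  $\int \psi \circ g_b^n \diff m_I$. By \eqref{eq:mix} and \eqref{eq:crude},
  \[
    \nu_a(J) - \nu_b(J)
    \leq C \bigl( \eta^c + e^{-\tau n} + \eta^{-1} \Lambda^{pn} |a-b| \bigr).
  \]
  Take $\eta$ and $\Lambda^{-pn}$ of order $|a-b|^{1/3}$, and use the symmetry
  in $a$ and $b$.

  \emph{Proof of \eqref{eq:density}.} Let
  $d_l = \min_{1 \leq k \leq pl} |\xi_k(a)| \geq c l^{-N}$. The interval
  $B(d_l)$ contains neither a critical value of $g^l$ nor the point
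  $g^l(\pm1) = -1$. So $g^l$ maps each component $U$ of $g^{-l} B(d_l)$
  diffeomorphically onto $B(d_l)$, and in particular $0 \notin U$. The inverse
  branch $\psi_U$ has positive Schwarzian derivative, so $|\psi_U'|^{-1/2}$ is
  concave and positive. This gives the Koebe estimate
  \begin{equation}
    \label{eq:koebe}
    |\psi_U'' / \psi_U'| \leq 4 / d_l \quad \text{on } B(d_l/2).
  \end{equation}

  Put $h_l = m(I)^{-1} \sum_{U \subset I} |\psi_U'|$ and $H_l = h_l(0)$. At
  most two components meet $I$ without being contained in it, and
  \eqref{eq:injective} applies to their intersections with $I$. Hence
  $|\nu(E) - \int_E h_l \diff m| \leq C e^{-\tau l}$ for $E \subset B(d_l)$.
  If $E \subset B(r)$ and $r \leq d_l/2$, then \eqref{eq:koebe} yields
  \begin{equation}
    \label{eq:local}
    \nu(E) = H_l\, m(E) \bigl( 1 + O(l^N r) \bigr) + O(e^{-\tau l}).
  \end{equation}
  Apply this for $l$ and $l+1$, with $E = B(r)$ and $r = e^{-\tau l/2}$. We
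  find that, for all $l$ beyond some constant $l_0$,
  \[
    |H_{l+1} - H_l| \leq C (1 + H_l)\, l^N e^{-\tau l/2}.
  \]
  Also $H_{l_0} \leq C$, by \eqref{eq:koebe} and $\int h_{l_0} \diff m \leq 1$.
  So $H_l$ converges to a limit $H \leq C$, and
  $|H_l - H| \leq C l^N e^{-\tau l/2}$. For small $r$, we now choose
  $l = \lceil 2 \tau^{-1} \log(1/r) \rceil$ in \eqref{eq:local} and obtain
  \begin{equation}
    \label{eq:flat}
    |\nu(E) - H m(E)| \leq C r^{3/2} \quad
    \text{for all Borel sets } E \subset B(r).
  \end{equation}
  For the remaining $r \leq 1$ this is trivial. Thus \eqref{eq:density} holds
  with $\rho(a) = H/p$. Assumption~\ref{ass:mix} gives $\rho \geq c$. The
  function $\rho$ is continuous because it is the uniform limit of
  $\nu_a(B(r))/(2pr)$, which is continuous in $a$ by \eqref{eq:holder}.

  \emph{Proof of \eqref{eq:cov}.} Let $t = \max\{r,s\}$. We first prove the
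  short return estimate
  \begin{equation}
    \label{eq:short}
    m(B(t) \cap g^{-l} B(t)) \leq C t^2 / d_l .
  \end{equation}
  We may assume that $t \leq d_l/4$. For a component $U$ as above, let
  $U' = \psi_U(B(d_l/2))$ and $U'' = \psi_U(B(t))$. By \eqref{eq:koebe},
  $m(U'') \leq C m(U') t / d_l$, and both components of $U' \setminus U''$
  have length at least $c\, m(U')$. Suppose that $U''$ meets $B(t)$. Since
  $0 \notin U'$, one of these two components lies between $0$ and a point of
  $B(t)$. Hence $m(U') \leq C t$ and $U' \subset B(Ct)$. The intervals $U'$
  are disjoint, so summing over them gives \eqref{eq:short}.

  By \eqref{eq:flat} and \eqref{eq:short}, the left-hand side of
  \eqref{eq:cov} is at most $C l^N t^{3/2}$. By \eqref{eq:doc}, it is at most
  $C e^{-cl}$. The geometric mean of these bounds with weights $5/6$ and $1/6$
  gives \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
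  We use Gordin's martingale decomposition. For $\eta \in (0,1)$ there is
  $\varphi_\eta$ with $\lipnorm{\varphi_\eta} \leq C/\eta$ and
  $\norm{\varphi - \varphi_\eta}_{L^4(\mu_a)} \leq C \eta^c$ for all
  $a \in \Omega$. To see this, smooth $\varphi_0$ at scale $\eta$, replace
  $\log|x|$ by $\log \max\{|x|,\eta\}$, and use $\mu_a(B(r)) \leq Cr$.

  Let $\lcal$ be the transfer operator of $g_a$ with respect to $\nu_a$. It is
  a contraction of every $L^q(\nu_a)$. Writing a Lipschitz function $\chi$ as
  an integral of indicators of intervals, we get from \eqref{eq:doc} that
  $\norm{\lcal^l \chi - \nu_a(\chi)}_{L^1} \leq C e^{-cl} \lipnorm{\chi}$. By
  interpolation with $L^\infty$, the same holds in $L^4$ with a smaller $c$.
  Put
  \[
    \psi_a = \sum_{i=0}^{p-1} \varphi \circ f_a^i - p \mu_a(\varphi).
  \]
  Then $\nu_a(\psi_a) = 0$ and $Y = \sum_{0 \leq l < L/p} \psi_a \circ g_a^l$.
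  Approximating $\varphi$ by $\varphi_\eta$, with $\eta = e^{-c'l}$ and $c'$
  small, gives $\norm{\lcal^l \psi_a}_{L^4} \leq C e^{-cl}$.

  Hence $\chi_a = \sum_{l \geq 1} \lcal^l \psi_a$ is bounded in $L^4$, and
  $\psi_a - \chi_a \circ g_a + \chi_a$ lies in the kernel of $\lcal$. Its
  compositions with the iterates of $g_a$ are therefore reverse martingale
  differences, and Burkholder's inequality gives
  $\int Y^4 \diff\nu_a \leq C L^2$.

  The correlations
  $\gamma_l(a) = \int \psi_a \cdot \psi_a \circ g_a^l \diff\nu_a$ are
  $O(e^{-cl})$. This gives the second moment estimate, with
  $p \sigma_a^2 = \gamma_0(a) + 2 \sum_{l \geq 1} \gamma_l(a)$. This value
  agrees with the definition of $\sigma_a^2$, since changing the range of
  summation by boundedly many terms changes $Y$ by $O(1)$ in $L^2(\nu_a)$.

  Finally, approximating by $\varphi_\eta$ and using \eqref{eq:holder} and
  \eqref{eq:crude},
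  \[
    |\mu_a(\varphi) - \mu_b(\varphi)| + |\gamma_l(a) - \gamma_l(b)|
    \leq C \eta^c + C \eta^{-2} \Lambda^{pl} |a-b|^c .
  \]
  Let $\eta$ be a small power of $|a-b|$. We use this bound for $l$ up to a
  small multiple of $\log(1/|a-b|)$, and $\gamma_l = O(e^{-cl})$ for larger
  $l$. This proves the H\"older continuity.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Collet--Eckmann maps}

Exponential mixing for Collet--Eckmann maps goes back to Keller and Nowicki
\cite{KN}. We deduce the form that we need from \cite{BLS, Young}.

\begin{lemma}
  \label{lem:CE}
  Let $f = f_a$ be as in Section~\ref{sec:setting}. Suppose that $f$ is
  Collet--Eckmann, that its critical orbit is infinite and that all its
  periodic orbits are repelling. Then Assumption~\ref{ass:mix} holds at $a$
  with $p = p(a)$, for some $C_0$ and $\tau$ and some interval $I$ with
  rational endpoints.
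\end{lemma}

\begin{proof}
  Let $g = f^p$ and let $I_0$ be the closed interval with endpoints $\xi_p$
  and $\xi_{2p}$. By the standard structure theory \cite{dMvS}, $0$ is an
  interior point of $I_0$, the intervals $f^i(I_0)$ with $0 \leq i < p$ have
  disjoint interiors, and $g|_{I_0}$ is conjugate to the core of a tent map of
  slope greater than $\sqrt2$. In particular, $g(I_0) = I_0$ and every
  subinterval of $I_0$ is eventually mapped onto $I_0$.

  By \cite{BLS}, $f$ induces on an interval $A$ around $0$ a full-branched
  expanding Markov map with bounded distortion, whose return time has
  exponential tails. Let $q$ be the greatest common divisor of the return
  times. Young's theorem \cite[Theorems~1 and 2]{Young}, applied to the $q$-th
  iterate of the tower, gives a probability measure $\nu \geq c\, m|_A$ such
  that
  \begin{equation}
    \label{eq:young}
    \Bigl\| g^{qn}_* (\chi m) - \nu \int \chi \diff m \Bigr\|
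    \leq C e^{-cn} \lipnorm{\chi}
  \end{equation}
  for Lipschitz functions $\chi$ on $A$. In this proof the constants depend on
  $f$. A function of $BV$ norm $1$ is within $C\eta$ in $L^1$ of a function of
  Lipschitz norm $C/\eta$. So, after decreasing $c$, \eqref{eq:young} holds
  with the $BV$ norm. We may then shrink $A$ so that $A \subset I_0$.

  For each large $l$ there is a finite union of intervals $E \subset A$ that
  $g^l$ maps bijectively onto $I_0$. If $\chi$ has bounded variation on $I_0$,
  then $\chi m = g^l_*(\tilde\chi m)$, where
  $\tilde\chi = \charfun_E\, |(g^l)'|\, \chi \circ g^l$. The $BV$ norm of
  $\tilde\chi$ is at most a constant, depending on $l$, times that of $\chi$.
  Using $q$ consecutive values of $l$, we conclude that
  \[
    \Bigl\| g^n_* (\chi m) - \nu \int \chi \diff m \Bigr\|
    \leq C e^{-cn} \norm{\chi}_{BV}
  \]
  for all $n$ and all $\chi$ of bounded variation on $I_0$.

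  Since the critical orbit is infinite, $I_0 \subset (-1,1)$, and $g^2$ is a
  local diffeomorphism at the endpoints of $I_0$ and maps them to interior
  points of $I_0$. Choose $I \subset X$ with rational endpoints, containing
  $I_0$ in its interior, and so close to $I_0$ that $0 \notin f^i(I)$ for
  $0 < i < p$ and $g^2$ maps the closure of each component of
  $I \setminus I_0$ diffeomorphically into $I_0$. For intervals $J \subset I$,
  the measures $m|_{J \cap I_0}$ and $g^2_*(m|_{J \setminus I_0})$ then have
  densities of uniformly bounded variation on $I_0$. This proves
  \eqref{eq:mix}. The other conditions hold when $C_0$ is large.
\end{proof}

Given $p$, $I$, $C_0$, $N$ and $\tau$, the set of parameters satisfying
Assumptions~\ref{ass:CE}--\ref{ass:mix} is closed, because the conditions on
$\nu_a$ pass to weak limits. Countably many choices of these data suffice.
Thus, in any family as in Section~\ref{sec:setting}, the conclusions of
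Theorem~\ref{thm:dynamical} hold on the set of parameters that satisfy the
hypotheses of Lemma~\ref{lem:CE} together with Assumptions~\ref{ass:CE} and
\ref{ass:trans}, even if the constants depend on the parameter. For the two
statements involving $\lambda$, one splits this set into countably many
disjoint pieces with uniform constants, conditions $\lambda$ on each piece and
takes the mixture.

\subsection{The quadratic family}

\begin{proof}[Proof of Propositions~\ref{prop:sbc}, \ref{prop:poisson} and
  \ref{prop:asip}]
  Let $a \in \ncal$ satisfy the conclusion of Theorem~\ref{thm:AM}. Then
  Assumption~\ref{ass:CE} holds at $a$ with $N = 2$. The critical point is
  recurrent and not periodic, so its orbit is infinite. A non-repelling cycle
  would attract the critical orbit, which the Collet--Eckmann condition
  excludes. Hence Lemma~\ref{lem:CE} applies, and by uniqueness the resulting
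  measure $\mu_a$ is the one in the introduction.

  It remains to check Assumption~\ref{ass:trans}. The substitution $z = -ax$
  conjugates $f_a$ to $z \mapsto z^2 + a - a^2$. Differentiating the critical
  orbit of the latter map with respect to $a$ gives
  \[
    -\xi_n(a) - a \xi_n'(a) = (1-2a) D_n(a) \sum_{k=1}^n \frac{1}{D_k(a)}.
  \]
  Levin \cite{Levin} proved that, for a quadratic polynomial, the series
  $\sum_{k \geq 1} 1/D_k$ has a non-zero sum whenever it converges absolutely.
  So $\xi_n'(a)/D_n(a)$ has a non-zero limit, and Assumption~\ref{ass:trans}
  holds at $a$ for large $C_0$.

  Therefore $\ncal$ is covered, up to a null set, by countably many sets
  $\Omega$ to which Theorem~\ref{thm:dynamical} applies. As explained above,
  the three propositions follow.
\end{proof}

\end{document}
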